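\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\title[Couplings in the $\cL_0$-geometry without curvature bounds]
{Couplings of Brownian Motions in the $\cL_0$-Geometry without Curvature Bounds}
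\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amaba and Kuwada coupled two Brownian motions, under a complete Ricci flow with Ricci curvature bounded below, so that their $\cL_0$-distance is a supermartingale. We remove the curvature assumption and make the coupling strong Markov. A hypothesis is needed only at the instant when one of the motions reaches the initial time of the flow. There a lower bound on the initial scalar curvature suffices, and an example shows that it cannot be omitted. Among all complete flows of metrics, such couplings characterize M\"uller's condition $\cD\ge0$. The two motions may also run at different speeds, which covers Perelman's $\cL$-distance. The main geometric step shows that every complete Ricci flow is $\cL$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The monotonicity formulae of Perelman \cite{Pe} have counterparts in optimal transportation. Topping \cite{To} found one for the $\cL$-distance, and Lott \cite{Lo} found one for its steady analogue, the $\cL_0$-distance. Amaba and Kuwada \cite{AK} lifted Lott's formula to the level of sample paths by a coupling of Brownian motions. Their theorem allows non-compact manifolds, provided that the Ricci curvature is bounded from below on the whole space-time.

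That bound has a basic role. It compares the metrics at different times, and so it prevents curves of bounded $\cL_0$-length from going to infinity. If we only know that each time slice is complete, it is not clear that $\cL_0$-minimizing curves exist at all. The purpose of this paper is to show that completeness is nevertheless enough, both for the $\cL_0$-geometry and for the coupling, and to determine the limits of the resulting theorem.

The paper is arranged as follows. The results are stated in subsection \ref{Framework} and compared with the literature in subsection \ref{Background}. Section \ref{Geom} contains the geometric part; its key estimate is Proposition \ref{Displ}. The coupling is constructed in section \ref{Constr}, by an argument which needs no information on the cut locus. In section \ref{Sharp} we prove the converse and give the counterexample at the initial time.

\subsection{Framework and main results}\label{Framework}

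Let $M$ be a connected manifold without boundary, of dimension $d\ge2$. A \emph{complete flow} is a family $(g(t))_{0\le t\le T}$ of complete Riemannian metrics which is smooth on $M\times[0,T]$. No uniformity at spatial infinity is assumed. We put
\[
h:=-\tfrac12\partial_tg,\qquad H:=\operatorname{tr}_gh,\qquad \Box:=\partial_t-\Delta_{g(t)},
\]
and, for $w\in\Real$ and $V\in TM$,
\[
\cD(w,V):=w^2\big(\Box H-2|h|^2\big)+w\,(4\Div h-2\,\D H)(V)+2(\Ric-h)(V,V).
\]
The condition introduced by M\"uller (Buzano) \cite{Mu} is
\begin{equation}\label{D}
\cD(1,V)\ge0\quad\text{for all $V\in TM$ and $t\in[0,T]$.}
\end{equation}
For a Ricci flow, $h=\Ric$, $H$ is the scalar curvature $R$, and $\cD$ vanishes identically. Thus \emph{every Ricci flow satisfies \eqref{D}}. For $0\le t'<t''\le T$ we set
\[
\cL_0(\gamma):=\frac12\int_{t'}^{t''}\big\{|\dot\gamma(t)|_{g(t)}^2+H(\gamma(t),t)\big\}\,\D t,
\qquad L_0^{t',t''}(x,y):=\inf_\gamma\cL_0(\gamma),
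\]
where $\gamma:[t',t'']\to M$ runs over piecewise smooth curves from $x$ to $y$.

Let $\tau',\tau'':[0,S]\to[0,T]$ be smooth functions with negative derivatives (primes never denote derivatives). The \emph{$g(\tau')$-Brownian motion} and the \emph{$g(\tau'')$-Brownian motion} are the diffusions generated by
\[
\cG'_s:=|\partial_s\tau'(s)|\,\Delta_{g(\tau'(s))}\quad\text{and}\quad
\cG''_s:=|\partial_s\tau''(s)|\,\Delta_{g(\tau''(s))}.
\]
A coupling $Z=(X,Y)$ of them is \emph{co-adapted} if $X$ and $Y$ solve their martingale problems with respect to the filtration generated by $Z$. A \emph{strong Markov coupling} is a Borel family $(\PP_{r,z})_{r\in[0,S],\,z\in M^2}$ of laws of co-adapted couplings, starting from $z$ at time $r$, which has the strong Markov property.

As in \cite{AK}, take intervals $[t_0',t_1']$ and $[t_0'',t_1'']$ in $[0,T]$ of the same length $S>0$, with $t_0'<t_0''$, and let
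\begin{equation}\label{L0clock}
\tau'(s):=t_1'-s,\qquad \tau''(s):=t_1''-s,\qquad
\Lambda_s:=L_0^{\tau'(s),\tau''(s)}(X_s,Y_s).
\end{equation}
We also define
\begin{equation}\label{J}
J:=\begin{cases}
[0,S]&\text{if $\tau'(S)>0$ or $\inf_MH(\cdot,0)>-\infty$,}\\
[0,S)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Thm}\label{Main}
Let $g$ be a complete Ricci flow or, more generally, a complete flow satisfying \eqref{D}. Then there is a strong Markov coupling of the $g(\tau')$- and $g(\tau'')$-Brownian motions such that $(\Lambda_s)_{s\in J,\,s\ge r}$ is a continuous supermartingale under every $\PP_{r,z}$.
\end{Thm}

The main theorem of \cite{AK} gives a measurable family of supermartingale couplings for Ricci flows with $\Ric\ge-Kg$ on $M\times[0,T]$. In that case $J=[0,S]$, so it is contained in Theorem \ref{Main}.

A \emph{heat distribution} is a weakly continuous family $(\mu_t)$ of probability measures with $\frac{\D}{\D t}\int f\,\D\mu_t=-\int\Delta_{g(t)}f\,\D\mu_t$ for all $f\in C_c^\infty(M)$. We write $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$.

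\begin{Cor}\label{Cost}
Let $g$ be as in Theorem \ref{Main}, let $\mu'$ and $\mu''$ be heat distributions on $[t_0',t_1']$ and $[t_0'',t_1'']$, and let $\varphi:\Real\to\Real$ be concave and non-decreasing. Then
\[
s\longmapsto\inf\Big\{\int_{M^2}\varphi\big(L_0^{\tau'(s),\tau''(s)}\big)\,\D\pi\ :\ \pi\in\Pi\big(\mu'_{\tau'(s)},\mu''_{\tau''(s)}\big)\Big\}\in(-\infty,\infty]
\]
is non-increasing on $J$.
\end{Cor}

Theorem \ref{Main} is sharp in three respects. The condition \eqref{D} is necessary, the supermartingale cannot be replaced by a monotone process, and $J$ cannot always be taken to be $[0,S]$.

\begin{Thm}\label{Converse}\leavevmode
\begin{itemize}
\item[(i)] Let $g$ be a complete flow for which $L_0$ is finite. Suppose that for all $0<t_1'<t_1''<T$ and all starting points there are $S>0$ and a co-adapted coupling for which $\Lambda$ is a continuous supermartingale. Then \eqref{D} holds.
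\item[(ii)] If the couplings in {\rm(i)} can be chosen with $\Lambda$ almost surely non-increasing, then $g$ does not depend on $t$ and $\Ric\ge0$.
\item[(iii)] There are a complete Ricci flow $(g(t))_{0\le t\le3}$ on the open disc and a point $o$ with the following property. For $[t_0',t_1']=[0,1]$ and $[t_0'',t_1'']=[2,3]$, every coupling starting from $(o,o)$ satisfies $\sup_{s<1}\E[\Lambda_s^-]=\infty$. In particular, no such coupling makes $\Lambda$ a supermartingale on $[0,1]$.
\end{itemize}
\end{Thm}

Here $f^\pm:=\max\{\pm f,0\}$, and supermartingales are integrable by definition.

We prove Theorem \ref{Main} for a larger family of costs. A \emph{time profile} is a smooth non-decreasing map $\bt:[0,1]\to[0,T]$. The \emph{action} of a $W^{1,2}$-curve $\gamma:[0,1]\to M$ is
\[
\cA^{\bt}(\gamma):=\frac12\int_0^1\big\{|\dot\gamma(\theta)|^2_{g(\bt(\theta))}+\dot\bt(\theta)^2H(\gamma(\theta),\bt(\theta))\big\}\,\D\theta .
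\]
If $\bt$ is affine from $t'$ to $t''$, then $\cA^\bt=(t''-t')\cL_0$ after reparametrization. If $\sqrt{T-\bt}$ is affine from $\sqrt{b'}$ to $\sqrt{b''}$, where $b'>b''\ge0$, then $\cA^\bt=(\sqrt{b'}-\sqrt{b''})\cL$. Here $\cL=\int_{b''}^{b'}\sqrt b\,\{|\D\gamma/\D b|^2+H\}\,\D b$ is Perelman's functional in the backward time $b=T-t$.

\begin{Thm}\label{HR}
Let $g$ be a complete flow satisfying \eqref{D}, and let $\bt$ be a time profile. For every compact $K\subset M$ and $C\in\Real$, the curves with endpoints in $K$ and $\cA^\bt\le C$ lie in one compact subset of $M$. Any two points are joined by a smooth curve minimizing $\cA^\bt$.
\end{Thm}

In particular, \eqref{D} implies that $L_0$ is finite, so the hypothesis of Theorem \ref{Converse}(i) is equivalent to \eqref{D}.

A \emph{clock} is a smooth map $\tau:[0,S]\times[0,1]\to[0,T]$ with $\partial_s\tau<0$ and $\partial_\theta\tau\ge0$. Given a clock, we put $\tau':=\tau(\cdot,0)$ and $\tau'':=\tau(\cdot,1)$, and define $J$ by \eqref{J}. We further set $\cA_s:=\cA^{\tau(s,\cdot)}$ and
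\begin{gather*}
a:=\sqrt{-\partial_s\tau},\qquad \kappa(s):=d\int_0^s\!\!\int_0^1\big(\partial_\theta a(q,\theta)\big)^2\,\D\theta\,\D q,\\
c_s(x,y):=\inf\{\cA_s(\gamma):\gamma(0)=x,\ \gamma(1)=y\}-\kappa(s).
\end{gather*}

\begin{Thm}\label{General}
Let $g$ be a complete flow satisfying \eqref{D}, and let $\tau$ be a clock. Then there is a strong Markov coupling of the $g(\tau')$- and $g(\tau'')$-Brownian motions such that $(c_s(X_s,Y_s))_{s\in J,\,s\ge r}$ is a continuous supermartingale under every $\PP_{r,z}$.
\end{Thm}

\begin{Rm}\label{Examples}
For $b',b''>0$ let $\alpha(\theta):=(1-\theta)\sqrt{b'}+\theta\sqrt{b''}$. Each of the following clocks has $\kappa(s)=d\,(\sqrt{b'}-\sqrt{b''})^2s$.

(i) For $\tau=T-(1+s)\alpha^2$ with $b'>b''$, the function $2c_s$ is Topping's normalized $\cL$-distance \cite{To}, up to an additive constant.

(ii) For $\tau=(1-s)\alpha^2$ with $b'<b''$, we get its analogue for the $\cL_+$-distance of \cite{FIN}.

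(iii) For $\tau=(1-\theta)t_1'+\theta t_1''-s\alpha^2$ and small $S$, the two motions have arbitrary speeds $b'$ and $b''$. On static Euclidean space every coupling satisfies $\frac12\E|X_s-Y_s|^2\ge\frac12|X_0-Y_0|^2+\kappa(s)$, by the Cauchy--Schwarz inequality. Hence the constant $d$ in $\kappa$ is optimal.
\end{Rm}

\subsection{Historical background and related results}\label{Background}

McCann and Topping \cite{MT} characterized super Ricci flows by the contraction of the Wasserstein distance between heat distributions, extending the static result of \cite{RS}. The corresponding couplings were constructed in \cite{ACT,Ku1}. After the work of Topping and Lott on closed Ricci flows, Kuwada and Philipowski \cite{KP2} obtained a supermartingale coupling for the $\cL$-distance under a global curvature bound; see also \cite{Cg}. By Remark \ref{Examples}(i), that bound is unnecessary at positive times of the flow.

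On closed manifolds, H.~Huang \cite{Hu1} extended Topping's formula to flows satisfying \eqref{D}. In the same setting, Flaim and Hupp \cite{FH} proved that \eqref{D} is equivalent to the monotonicity of the $\cL_0$-, $\cL$- or $\cL_+$-transportation cost, and they also compared costs at unrelated times. Theorem \ref{Converse}(i) is a non-compact, probabilistic form of their converse. For static metrics, the correction $\kappa$ is the one in Kuwada's space-time Wasserstein control \cite{Ku2}.

Two basic facts are known on every complete Ricci flow: Chen's bound $R\ge-d/(2t)$ \cite{Ch}, and the non-explosion of Brownian motion \cite{KP1}. Both rest on Perelman's estimate for the distance function \cite[Lemma 8.3]{Pe}. Cheng and Zhang \cite{CZ} developed the $\cL$-geometry, including the monotonicity of the reduced volume, under an additional hypothesis called \emph{$\cL$-completeness}. It requires that minimizing $\cL$-geodesics exist, and that they stay in a compact set when the times are fixed and the endpoints vary in a compact set. Theorem \ref{HR} shows that this hypothesis always holds.

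Very recently, S.~Huang and Peng \cite{HP1,HP2} proved the monotonicity of Perelman's $\mathcal F$ and $\mathcal W$, and pseudolocality, without a priori curvature bounds on the flow. Their entropy method avoids $\cL$-completeness. One of their tools \cite[Lemma 3.1]{HP2} is the bound $|\Delta u|\le\|\Delta f\|_\infty+2\|\nabla f\|_\infty\sqrt{R+K}$ for the heat flow $u$ of $f$, when $R\ge-K$. An earlier bound of $\Delta u$ by the scalar curvature is due to Bamler and Zhang \cite{BZ}. Proposition \ref{Heat} is an estimate of this family which depends only on the Lipschitz constant of $f$. The new point is its use: we apply it to a truncated distance function and differentiate the solution along a curve. This confines the curve.

For the coupling we do not use the geodesic random walks of \cite{AK,KP2}. We combine Kantorovich duality with a maximum principle in two space variables, as X.-T.~Huang \cite{Hu2} did for transportation costs, and then apply Krylov's Markov selection \cite{Kr}, \cite[Chapter 12]{SV}. The space-time parallel transport of \cite{KP2,AK} enters only through test variations. We do not claim that our coupling coincides with theirs.

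\section{$\cL_0$-geometry along a complete flow}\label{Geom}

\subsection{Differential calculus of the action}

In this subsection $g$ is any complete flow. We use the standard formula for the variation of the Levi-Civita connection:
\begin{equation}\label{Conn}
\langle(\partial_t\nabla)(V,V),W\rangle=-2(\nabla_Vh)(V,W)+(\nabla_Wh)(V,V).
\end{equation}

Fix a clock $\tau$, a number $s\in[0,S]$ and a smooth curve $\gamma:[0,1]\to M$. Put $w:=\partial_\theta\tau$. Geometric quantities at the parameter $\theta$ refer to $g(\tau(s,\theta))$. Let $E_1,\dots,E_d$ solve $\nabla_{\theta}E_i=w\,h(E_i,\cdot)^\sharp$ along $\gamma$ and be orthonormal at $\theta=0$. Since $\partial_\theta g=-2wh$, they are orthonormal for every $\theta$. Define
\begin{equation}\label{Var}
\gamma_i^\delta(\theta):=\exp_{\gamma(\theta)}^{g(\tau(s,\theta))}\big(\delta\,a(s,\theta)E_i(\theta)\big).
\end{equation}

\begin{Prop}\label{Second}
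With this notation,
\[
(\partial_s\cA_s)(\gamma)+\sum_{i=1}^d\frac{\D^2}{\D\delta^2}\Big|_{\delta=0}\cA_s(\gamma_i^\delta)
=\partial_s\kappa(s)-\frac12\int_0^1a^2\,\cD(w,-\dot\gamma)\,\D\theta .
\]
\end{Prop}

\begin{proof}
We compare the integrands at a fixed $\theta_0$. Let $\nabla$ be the connection of $g(\tau(s,\theta_0))$, let $\mathcal R$ be its curvature tensor, and put $V:=aE_i$. For each $\theta$, the curve $\delta\mapsto\gamma_i^\delta(\theta)$ is a geodesic of $g(\tau(s,\theta))$. Hence $\nabla_\theta\nabla_\delta\partial_\delta\gamma_i^\delta=-w(\partial_t\nabla)(V,V)$ at $(\delta,\theta)=(0,\theta_0)$. By \eqref{Conn},
\begin{align*}
\frac12\,\partial_\delta^2\big|_{\delta=0}|\partial_\theta\gamma_i^\delta|^2
&=|\nabla_\theta V|^2-\langle\mathcal R(V,\dot\gamma)\dot\gamma,V\rangle\\
&\quad+w\big\{2(\nabla_Vh)(V,\dot\gamma)-(\nabla_{\dot\gamma}h)(V,V)\big\}.
\end{align*}
The second derivative of the potential term is $\frac12w^2\Hess H(V,V)$. Moreover $\nabla_\theta V=(\partial_\theta a)E_i+aw\,h(E_i,\cdot)^\sharp$. The sum over $i$ is therefore
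\begin{align*}
d\,(\partial_\theta a)^2+2a(\partial_\theta a)wH
+a^2\big\{&w^2|h|^2+\tfrac12w^2\Delta H\\
&-\Ric(\dot\gamma,\dot\gamma)+w(2\Div h-\D H)(\dot\gamma)\big\}.
\end{align*}
Since $\partial_s\tau=-a^2$ and $\partial_sw=-2a\,\partial_\theta a$, the $s$-derivative of the integrand of $\cA_s(\gamma)$ is
\[
a^2h(\dot\gamma,\dot\gamma)-2a(\partial_\theta a)wH-\tfrac12a^2w^2\partial_tH .
\]
The last two expressions add up to $d\,(\partial_\theta a)^2-\frac12a^2\cD(w,-\dot\gamma)$.
\end{proof}

The next identity is the Bochner formula associated with $\cD$; compare \cite{FH}.

\begin{Lem}\label{Bochner}
For a smooth function $\phi$ of space and time and a constant $w$,
\begin{align*}
\Box\big(|\nabla\phi|^2+2w\,\partial_t\phi-w^2H\big)
&=2w\,\partial_t\Box\phi+2\langle\nabla\phi,\nabla\Box\phi\rangle\\
&\quad-2|\Hess\phi-wh|^2-\cD(w,-\nabla\phi).
\end{align*}
\end{Lem}

\begin{proof}
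The usual Bochner formula and \eqref{Conn} give
\begin{align*}
\Box|\nabla\phi|^2&=2\langle\nabla\phi,\nabla\Box\phi\rangle-2|\Hess\phi|^2-2(\Ric-h)(\nabla\phi,\nabla\phi),\\
\Box\,\partial_t\phi&=\partial_t\Box\phi+2\langle h,\Hess\phi\rangle+(2\Div h-\D H)(\nabla\phi).
\end{align*}
Add $2w$ times the second line to the first, subtract $w^2\Box H$, and complete the square.
\end{proof}

\subsection{Some estimates for the heat equation}

From here to the end of section \ref{Constr} we assume \eqref{D}. By homogeneity and continuity, $\cD(w,V)\ge0$ for all $w$ and $V$. In particular,
\begin{equation}\label{Two}
\Ric\ge h,\qquad \Box H\ge2|h|^2\ge\tfrac2dH^2 .
\end{equation}
We first put Perelman's distance estimate in the form we need.

\begin{Lem}\label{Exh}
There are a continuous function $\psi:M\times[0,T]\to[0,\infty)$ and a constant $C_0\ge0$ with the following properties.
\begin{itemize}
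\item[(i)] The sublevel sets of $\psi$ are compact, and $\psi(\cdot,t)$ is $1$-Lipschitz for $g(t)$.
\item[(ii)] Near each point $p\in M\times[0,T]$ there is a smooth function $\tilde\psi\ge\psi$ such that $\tilde\psi=\psi$, $|\nabla\tilde\psi|\le1$ and $\Box\tilde\psi\ge-C_0$ at $p$.
\end{itemize}
\end{Lem}

We call $\tilde\psi$ a \emph{barrier} at $p$.

\begin{proof}
If $M$ is compact, take $\psi=0$. Otherwise fix $o\in M$ and let $\rho(x,t)$ be the $g(t)$-distance from $o$ to $x$. Exhaust $M$ by increasing relatively compact open sets $M_k\ni o$. The $g(t)$-distance from $o$ to $M\setminus M_k$ depends only on the metric on $\overline{M_k}$, so it is continuous in $t$. By completeness it increases to $\infty$ with $k$, and by Dini's theorem it does so uniformly in $t$. Thus each sublevel set of $\rho$ lies in some $M_k\times[0,T]$. Since $\rho$ is locally bounded, the minimal geodesics from $o$ to the points of a compact set, at all times, lie in one $M_k$. It follows that $\rho$ is continuous and has compact sublevel sets.

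Let $\ell:=\rho(x,t)\ge2$, and let $\xi:[0,\ell]\to M$ be a unit speed minimal $g(t)$-geodesic from $o$ to $x$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. For small $v\in T_xM$, let $V$ be its $g(t)$-parallel extension along $\xi$. Define $\tilde\rho(\exp_x^{g(t)}v,\tilde t)$ to be the $g(\tilde t)$-length of the curve $\exp^{g(t)}_{\xi}(\chi V)$. Then $\tilde\rho$ is smooth and $\tilde\rho\ge\rho$ near $(x,t)$. At $(x,t)$ we have $\tilde\rho=\rho$, and the variation formulae for the length give $|\nabla\tilde\rho|=1$ and
\[
\Delta\tilde\rho=\int_0^\ell\big\{(d-1)\dot\chi^2-\chi^2\Ric(\dot\xi,\dot\xi)\big\},\qquad
\partial_t\tilde\rho=-\int_0^\ell h(\dot\xi,\dot\xi).
\]
By \eqref{Two},
\[
\Box\tilde\rho\ge-\int_0^1\big\{(d-1)\dot\chi^2+(1-\chi^2)\Ric(\dot\xi,\dot\xi)\big\}.
\]
This is bounded from below uniformly in $(x,t)$, because $\{\rho\le1\}$ is compact. Now put $\psi:=\zeta(\rho)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,2]$, $0\le\dot\zeta\le1$, and $\dot\zeta=1$ on $[3,\infty)$. As a barrier we take $\zeta(\tilde\rho)$ where $\rho\ge2$, and $0$ where $\rho<2$.
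\end{proof}

For $\eps>0$ we put $\eta:=1-\eps\psi$ and $\beta:=2C_0\eps+6\eps^2$. The set $\{\eta\ge0\}$ is compact. If $\tilde\psi$ is a barrier at $p$, then $\tilde\eta:=1-\eps\tilde\psi$ touches $\eta$ from below at $p$, and
\begin{equation}\label{Cut}
\tilde\eta\le1,\qquad|\nabla\tilde\eta|\le\eps,\qquad\Box\tilde\eta\le C_0\eps\qquad\text{at $p$.}
\end{equation}
For Ricci flows, the following maximum principle goes back to Chen \cite{Ch}; see also \cite[Proposition 2.2]{HP1}.

\begin{Lem}\label{MP}
Let $b>0$. Let $F$ be smooth on $M\times[t_0,T]$, with $\Box F\le-bF^2$ wherever $F>0$. Then $F\le1/(b(t-t_0))$ for $t>t_0$. If $F(\cdot,t_0)\le K$ for a constant $K\ge0$, then $F\le K$.
\end{Lem}

\begin{proof}
Let $y(t):=1/(b(t-t_0))$ in the first case and $y(t):=K$ in the second. Put $W:=y+\beta b^{-1}\eta^{-2}$ on $\{\eta>0\}$. Suppose that $F-W$ is positive somewhere. Then it has a positive maximum, at a point with $\eta>0$ and $t>t_0$. Define $\tilde W$ by replacing $\eta$ with $\tilde\eta$. The function $F-\tilde W$ has a local maximum at the same point. There, by \eqref{Cut},
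\[
\Box\tilde\eta^{-2}=-2\eta^{-3}\Box\tilde\eta-6\eta^{-4}|\nabla\tilde\eta|^2\ge-\beta\eta^{-4}.
\]
Hence $\Box\tilde W\ge-by^2-\beta^2b^{-1}\eta^{-4}\ge-bW^2$, and
\[
0\le\Box(F-\tilde W)\le-bF^2+bW^2<0 .
\]
This contradiction shows that $F\le W$. Let $\eps\to0$.
\end{proof}

By \eqref{Two}, the lemma applies to $-H$. For $K\ge0$ it gives
\begin{equation}\label{Hlow}
H\ge-\frac d{2t},\qquad\text{and}\qquad H\ge-K\ \text{ if }\ H(\cdot,0)\ge-K .
\end{equation}

\begin{Prop}\label{Heat}
Let $u$ be a bounded smooth solution of $\Box u=0$ on $M\times[t_0,T]$ with $|\nabla u|\le1$ at time $t_0$. Then, for $t>t_0$,
\[
|\nabla u|\le1\qquad\text{and}\qquad(\partial_tu)^2\le2\Big(H+\frac d{t-t_0}\Big).
\]
\end{Prop}

\begin{proof}
Consider $G:=\eta^2|\nabla u|^2+\beta u^2-\eps t$ on $\{\eta\ge0,\ t\ge t_0\}$. Suppose that its maximum is attained at a point with $\eta>0$ and $t>t_0$. The function $\tilde G$ formed with $\tilde\eta$ has a local maximum there. Lemma \ref{Bochner} with $w=0$ gives $\Box|\nabla u|^2\le-2|\Hess u|^2$. So at that point
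\begin{align*}
\Box(\tilde\eta^2|\nabla u|^2)
&\le(2C_0\eps-2|\nabla\tilde\eta|^2)|\nabla u|^2-2\eta^2|\Hess u|^2+8\eta|\nabla\tilde\eta||\nabla u||\Hess u|\\
&\le(2C_0\eps+6|\nabla\tilde\eta|^2)|\nabla u|^2\le\beta|\nabla u|^2 .
\end{align*}
Since $\Box u^2=-2|\nabla u|^2$, we get $\Box\tilde G\le-\eps$, which is impossible. Therefore $G\le1+\beta\sup u^2$. Letting $\eps\to0$ proves $|\nabla u|\le1$.

Next fix $w\ne0$ and put
\[
F:=|\nabla u|^2-1+2w(\Delta u-wH).
\]
This is the function in Lemma \ref{Bochner} minus $1+w^2H$. As $\Box H\ge0$, we have
\[
\Box F\le-2|\Hess u-wh|^2\le-\tfrac2d(\Delta u-wH)^2 .
\]
The gradient bound gives $2w(\Delta u-wH)\ge F$. Hence $\Box F\le-F^2/(2dw^2)$ wherever $F>0$, and Lemma \ref{MP} yields $F\le2dw^2/(t-t_0)$. Put $P:=H+d/(t-t_0)$, which is positive by \eqref{Hlow}. We have shown that
\[
2w\,\partial_tu\le1+2w^2P\qquad\text{for every $w\in\Real$.}
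\]
At a given point, choose $w=\partial_tu/(2P)$.
\end{proof}

\subsection{Compactness of curves with bounded action}

For a time profile $\bt$ and a $W^{1,2}$-curve $\gamma$ we put
\begin{equation}\label{Energy}
\mathcal E^\bt(\gamma):=\int_0^1\big\{|\dot\gamma|^2+\dot\bt^2H^+\big\}\,\D\theta
=2\cA^\bt(\gamma)+\int_0^1\dot\bt^2H^-\,\D\theta .
\end{equation}

\begin{Prop}\label{Displ}
For every $\theta_0\in[0,1]$,
\[
\psi(\gamma(\theta_0),\bt(\theta_0))\le\psi(\gamma(1),\bt(1))+C_0T+\sqrt{8dT}+\sqrt{3\,\mathcal E^\bt(\gamma)} .
\]
\end{Prop}

\begin{proof}
Let $t_0:=\bt(\theta_0)$. If $t_0=T$, the claim follows from the Lipschitz property of $\psi(\cdot,T)$. Assume $t_0<T$, and take $n,\eps>0$. The function $n\wedge\psi(\cdot,t_0)$ is $1$-Lipschitz and is constant outside a compact set. By mollifying and rescaling, we find a bounded smooth $f$ with $|\nabla f|_{g(t_0)}\le1$ and $|f-n\wedge\psi(\cdot,t_0)|\le\eps$. Solving Dirichlet problems on an exhaustion and using local parabolic estimates, we obtain a bounded smooth solution $u$ of $\Box u=0$ on $M\times[t_0,T]$ with $u(\cdot,t_0)=f$.

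The function $\psi+(C_0+\eps)(t-t_0)-u$ attains its minimum on $M\times[t_0,T]$, by Lemma \ref{Exh}(i). By Lemma \ref{Exh}(ii), it cannot do so at a time $t>t_0$. Hence
\begin{equation}\label{Upper}
u\le\psi+(C_0+\eps)T+\eps .
\end{equation}
On the other hand, Proposition \ref{Heat} gives
\[
\Big|\frac{\D}{\D\theta}u(\gamma(\theta),\bt(\theta))\Big|\le|\dot\gamma|+\dot\bt\sqrt{2H^+}+\dot\bt\sqrt{\frac{2d}{\bt-t_0}}
\]
for almost every $\theta\ge\theta_0$. On the interval $\{\bt=t_0\}$ we have $\dot\bt=0$ almost everywhere, and there the last term is read as $0$. The integral of the last term is at most $\sqrt{8dT}$. By the Cauchy--Schwarz inequality,
\[
f(\gamma(\theta_0))\le u(\gamma(1),\bt(1))+\sqrt{8dT}+\sqrt{3\,\mathcal E^\bt(\gamma)} .
\]
Insert \eqref{Upper}, and let $\eps\to0$ and $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HR}]
The constants $C_i$ in this proof do not depend on the curve. We first claim that
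\begin{equation}\label{Hardy}
\dot\bt(\theta)^2H^-(x,\bt(\theta))\le C_1/\theta\qquad(x\in M,\ 0<\theta\le1).
\end{equation}
Indeed, $\dot\bt\ge0$ implies $\dot\bt(\theta)^2\le\dot\bt(0)^2+2\|\ddot\bt\|_\infty\bt(\theta)$. Moreover $\inf_{\theta>0}\bt(\theta)/\theta>0$ if $\dot\bt(0)>0$. So \eqref{Hardy} follows from \eqref{Hlow}.

Let $U$ be a relatively compact open neighborhood of $K$. Let $\gamma$ have endpoints in $K$ and $\cA^\bt(\gamma)\le C$. Let $\theta_*$ be its first exit time from $U$, with $\theta_*:=1$ if it stays in $U$. The metrics $g(t)$ are uniformly equivalent on $\overline U$, so the Cauchy--Schwarz inequality gives $1/\theta_*\le1+C_2\mathcal E^\bt(\gamma)$. In \eqref{Energy} we use the boundedness of $H$ on $\overline U\times[0,T]$ before $\theta_*$, and \eqref{Hardy} after it. This gives
\[
\mathcal E^\bt(\gamma)\le2C+C_3+C_1\log\big(1+C_2\mathcal E^\bt(\gamma)\big).
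\]
Thus $\mathcal E^\bt(\gamma)\le C_4$. The first assertion now follows from Proposition \ref{Displ} and Lemma \ref{Exh}(i).

Consequently, a minimizing sequence with fixed endpoints lies in a compact set and is bounded in $W^{1,2}$. A subsequence converges uniformly and weakly in $W^{1,2}$, and the action is lower semicontinuous under this convergence. The limit is a minimizer. It solves the Euler--Lagrange equation and hence is smooth.
\end{proof}

\begin{Lem}\label{Cont}
Let $\tau$ be a clock and $s_*\in J$. Then $(s,x,y)\mapsto c_s(x,y)$ is continuous and bounded from below on $[0,s_*]\times M^2$.
\end{Lem}

\begin{proof}
By \eqref{J} and \eqref{Hlow}, $H$ is bounded from below on $M\times[\tau'(s_*),T]$. Hence there is a constant $C$ with $0\le\mathcal E^{\tau(s,\cdot)}\le2\cA_s+C$ for all $s\le s_*$. This gives the lower bound.

Let $(s_k,x_k,y_k)\to(s,x,y)$. A minimizer for $(s,x,y)$ is a $C^1$-limit of curves from $x_k$ to $y_k$. Therefore $\limsup c_{s_k}(x_k,y_k)\le c_s(x,y)$. Now let $\gamma_k$ be minimizers for $(s_k,x_k,y_k)$. Their energies $\mathcal E^{\tau(s_k,\cdot)}(\gamma_k)$ are bounded. By Proposition \ref{Displ}, they lie in one compact set and are bounded in $W^{1,2}$. It follows that $\cA_{s_k}(\gamma_k)-\cA_s(\gamma_k)\to0$. Passing to weak limits as above, we obtain $\liminf c_{s_k}(x_k,y_k)\ge c_s(x,y)$.
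\end{proof}

\section{Construction of the coupled Brownian motions}\label{Constr}

We fix a clock $\tau$. Since $\Ric\ge h$, the two Brownian motions do not explode \cite[Theorem 1]{KP1}. (This also follows from Lemma \ref{Exh}: as in the proof of \eqref{Upper}, a bounded solution of the heat equation with zero initial value is dominated by every positive multiple of $\psi+(C_0+1)T$, and so it vanishes.) Their martingale problems on $C_c^\infty(M)$ are therefore well posed.

We use two general facts about Polish spaces.
\begin{itemize}
\item \emph{Duality} \cite[Theorems 4.1 and 5.10]{Vi}. Let $c$ be continuous and bounded from below. Then the minimum of $\int c\,\D\pi$ over $\Pi(\nu_1,\nu_2)$ is attained. It equals the supremum of $\int f_1\,\D\nu_1+\int f_2\,\D\nu_2$ over bounded continuous functions with $f_1(x)+f_2(y)\le c(x,y)$.
\item \emph{Selection} \cite[Theorem 18.18]{Ke}. Suppose that a Borel subset of a product has compact sections over the first factor. Then its projection to that factor is Borel, and it has a Borel section over the projection.
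\end{itemize}

\subsection{Coupling over one time step}

\begin{Prop}\label{Step}
Let $r<r_1$ belong to $J$ and let $(x_0,y_0)\in M^2$. Let $\nu_1$ and $\nu_2$ be the laws at time $r_1$ of the two Brownian motions starting from $x_0$ and $y_0$ at time $r$. Then some $\pi\in\Pi(\nu_1,\nu_2)$ satisfies $\int c_{r_1}\,\D\pi\le c_r(x_0,y_0)$.
\end{Prop}

\begin{proof}
Take $f_1,f_2\in C_b(M)$ with $f_1(x)+f_2(y)\le c_{r_1}(x,y)$. Put
\[
u_1(s,x):=\E[f_1(X_{r_1})\mid X_s=x],\qquad u_2(s,y):=\E[f_2(Y_{r_1})\mid Y_s=y].
\]
These functions are bounded and continuous on $[r,r_1]\times M$. For $s<r_1$ they are smooth, and $(\partial_s+\cG_s')u_1=(\partial_s+\cG_s'')u_2=0$. By duality it suffices to prove
\begin{equation}\label{Dual}
u_1(r,x_0)+u_2(r,y_0)\le c_r(x_0,y_0).
\end{equation}
For $\eps>0$ and $C:=1+2C_0\sup a^2$, define
\[
\Phi(s,x,y):=-u_1(s,x)-u_2(s,y)+\eps\big\{\psi(x,\tau'(s))+\psi(y,\tau''(s))+C(r_1-s)\big\}.
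\]
By Lemmas \ref{Exh} and \ref{Cont}, $c+\Phi$ attains its minimum over $[r,r_1]\times M^2$, say at $(s,x,y)$.

Suppose that $s<r_1$. Define $\tilde\Phi$ by replacing $\psi$ with barriers at $(x,\tau'(s))$ and $(y,\tau''(s))$. Since $(\partial_s+\cG'_s)[\tilde\psi(\cdot,\tau'(s))]=-a(s,0)^2\Box\tilde\psi$, and likewise in $y$, we have
\begin{equation}\label{Strict}
(\partial_s+\cG_s'+\cG_s'')\tilde\Phi(s,x,y)\le-\eps .
\end{equation}
By Theorem \ref{HR} there is a smooth minimizer $\gamma$ of $\cA_s$ from $x$ to $y$. With the variations \eqref{Var}, put
\[
\Xi_i(q,\delta):=\cA_q(\gamma_i^\delta)-\kappa(q)+\tilde\Phi\big(q,\gamma_i^\delta(0),\gamma_i^\delta(1)\big).
\]
For $q\ge s$ near $s$ and $\delta$ near $0$,
\[
\Xi_i(q,\delta)\ge(c+\Phi)\big(q,\gamma_i^\delta(0),\gamma_i^\delta(1)\big)\ge\Xi_i(s,0).
\]
Therefore
\[
\partial_q\Xi_1(s,0)+\sum_{i=1}^d\partial_\delta^2\Xi_i(s,0)\ge0 .
\]
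By Proposition \ref{Second} and \eqref{D}, the contribution of $\cA-\kappa$ to this sum is non-positive. The function $\tilde\Phi$ is the sum of a function of $(s,x)$ and a function of $(s,y)$, and the endpoints of $\gamma_i^\delta$ move along geodesics with velocities $aE_i$. So the contribution of $\tilde\Phi$ is the left hand side of \eqref{Strict}. This is a contradiction.

Thus the minimum is attained at $s=r_1$, where $c+\Phi\ge0$. In particular $(c+\Phi)(r,x_0,y_0)\ge0$, and \eqref{Dual} follows as $\eps\to0$.
\end{proof}

\subsection{Supermartingale property}

Let $\Omega:=C([0,S];M^2)$, with canonical process $Z=(X,Y)$ and canonical filtration $(\cF_s)$. Let $\mathscr N$ be the family of processes
\[
\pm\Big\{f(X_s)-\int_0^s\cG'_qf(X_q)\,\D q\Big\},\qquad
\pm\Big\{f(Y_s)-\int_0^s\cG''_qf(Y_q)\,\D q\Big\},
\]
together with the processes $n\wedge c_{s\wedge s_*}(Z_{s\wedge s_*})$. Here $n\in\mathbb N$, and $s_*$ runs over a countable cofinal subset of $J$. The function $f$ runs over a countable subset of $C_c^\infty(M)$ which approximates each element of $C_c^\infty(M)$ in $C^2$, with supports in a fixed compact set. By Lemma \ref{Cont}, every $N\in\mathscr N$ is adapted, bounded and continuous on $[0,S]\times\Omega$. Its increment over an interval depends only on the path on that interval.

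For $(r,z)\in[0,S]\times M^2$, let $\sK(r,z)$ be the set of probability measures $P$ on $\Omega$ under which $Z_s=z$ for $s\le r$, and $(N_s)_{s\ge r}$ is a supermartingale for every $N\in\mathscr N$. Given the first condition, the second means that
\begin{equation}\label{Test}
\E^P\big[(N_{s_2\vee r}-N_{s_1\vee r})\,G\big]\le0
\end{equation}
for all $s_1\le s_2$ and all bounded continuous $\cF_{s_1}$-measurable $G\ge0$. It suffices to check \eqref{Test} for a fixed countable family of triples $(s_1,s_2,G)$.

Every $P\in\sK(r,z)$ is the law of a co-adapted coupling. If $r\le s$ are in $J$, then $c_s(Z_s)$ is bounded from below and $\E^P[n\wedge c_s(Z_s)]\le c_r(z)$ for all $n$. By monotone convergence, $c_s(Z_s)$ is integrable, and
\begin{equation}\label{Super}
\text{$(c_s(Z_s))_{s\in J,\,s\ge r}$ is a continuous supermartingale under $P$.}
\end{equation}

Let $\sigma$ be a stopping time with values in $[r,S]$. We denote by $P^{\sigma}_\omega$ a regular conditional law of the path $Z_{\cdot\vee\sigma}$ given $\cF_\sigma$. Let $(Q_\omega)$ be an $\cF_\sigma$-measurable kernel such that, under $Q_\omega$, the path equals $Z_\sigma(\omega)$ up to time $\sigma(\omega)$. We denote by $P\otimes_\sigma Q$ the measure which agrees with $P$ on $\cF_\sigma$ and for which this conditional law is $Q$; see \cite[section 6.1]{SV}.

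\begin{Prop}\label{Axioms}
The sets $\sK(r,z)$ have the following properties.
\begin{itemize}
\item[(K1)] They are non-empty and compact, and $\{(r,z,P):P\in\sK(r,z)\}$ is Borel.
\item[(K2)] If $P\in\sK(r,z)$, then $P^\sigma_\omega\in\sK(\sigma(\omega),Z_\sigma(\omega))$ for $P$-almost every $\omega$.
\item[(K3)] If $P\in\sK(r,z)$ and $Q_\omega\in\sK(\sigma(\omega),Z_\sigma(\omega))$ for $P$-almost every $\omega$, then $P\otimes_\sigma Q\in\sK(r,z)$.
\end{itemize}
\end{Prop}

\begin{proof}
(K1) The defining conditions are closed in $(r,z,P)$. All elements of $\sK(r,z)$ have the same $X$-marginal and the same $Y$-marginal. Hence $\sK(r,z)$ is tight, and so it is compact.

It remains to find an element, and we may assume $r<S$. Fix $m\in\mathbb N$ and let $r_k:=r+k2^{-m}(S-r)$. For $\tilde z\in M^2$, consider the couplings $Q$ of the laws of the two Brownian motions on $[r_k,r_{k+1}]$, starting from $\tilde z$, such that
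\[
\E^Q[c_{r_{k+1}}(Z_{r_{k+1}})]\le c_{r_k}(\tilde z).
\]
We drop this requirement if $r_{k+1}\notin J$. Such couplings exist: choose the pair of endpoints according to Proposition \ref{Step}, and then choose each path according to its conditional law given its endpoint. They form a compact set, and the set of pairs $(\tilde z,Q)$ is Borel. So we can select $Q$ as a Borel function of $\tilde z$.

Concatenate these kernels, starting with the constant path $z$ on $[0,r]$, and call the resulting law $P_m$. By the Markov property of Brownian motion, the $X$- and $Y$-marginals of $P_m$ are the two Brownian laws. Hence a subsequence of $(P_m)$ converges to some $P$. Along the grid $(r_k)$, the processes in $\mathscr N$ formed with $f$ are $P_m$-martingales for $(\cF_{r_k})$. By Jensen's inequality, $n\wedge c_{r_k}(Z_{r_k})$ is a $P_m$-supermartingale as long as $r_k\in J$. The grids are nested, and these properties are tested by bounded continuous functions on $\Omega$. So they hold under $P$ on every grid. By continuity in time, $P\in\sK(r,z)$.

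(K2) For $G$ as in \eqref{Test}, the variable $G(Z_{\cdot\vee\sigma})$ is $\cF_{s_1\vee\sigma}$-measurable. Optional sampling gives
\[
\E^P\big[(N_{s_2\vee\sigma}-N_{s_1\vee\sigma})\,G(Z_{\cdot\vee\sigma})\,\big|\,\cF_\sigma\big]\le0\quad\text{a.s.}
\]
The increment here depends only on the path after $\sigma$. So this is \eqref{Test} for $P^\sigma_\omega$, and only countably many such conditions are required.

(K3) Write $N_s=N_{s\wedge\sigma}+(N_{s\vee\sigma}-N_\sigma)$ for $s\ge r$. Under $P\otimes_\sigma Q$, the first term is a supermartingale because the measure agrees with $P$ on $\cF_\sigma$. For the second term, condition on $\cF_\sigma$ and use the supermartingale property under $Q_\omega$.
\end{proof}

\subsection{Strong Markov property}

\begin{proof}[Proof of Theorem \ref{General}]
We follow Krylov's argument. Enumerate as $F_j=f_j(Z_{q_j})$ the variables $f(Z_q)$, where $q$ runs over a countable dense subset of $[0,S]$ and $f$ over a countable measure-determining subset of $C_b(M^2)$. Put $\sK_0:=\sK$. Inductively, let $v_j(r,z)$ be the maximum of $\E^P[F_j]$ over $\sK_{j-1}(r,z)$, and let $\sK_j(r,z)$ be the set of maximizers.

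We show that (K1)--(K3) pass from $\sK_{j-1}$ to $\sK_j$. Each set $\{v_j\ge\lambda\}$ is the projection of a Borel set with compact sections. So $v_j$ is Borel, and (K1) follows. Next let $P\in\sK_j(r,z)$. We have
\begin{equation}\label{Splice}
\E^{P\otimes_\sigma Q}[F_j]=\E^P[F_j\,;\,q_j<\sigma]+\E^P\big[\E^{Q_\omega}[F_j]\,;\,q_j\ge\sigma\big].
\end{equation}
The choice $Q=P^\sigma$ gives back $P$. Compare it with a Borel selection $Q_\omega\in\sK_j(\sigma,Z_\sigma)$, for which $P\otimes_\sigma Q\in\sK_{j-1}(r,z)$. Since $P$ is a maximizer, $\E^{P^\sigma_\omega}[F_j]=v_j(\sigma,Z_\sigma)$ almost surely on $\{q_j\ge\sigma\}$. On $\{q_j<\sigma\}$, every element of $\sK_{j-1}(\sigma,Z_\sigma)$ gives $F_j$ the same value $f_j(Z_\sigma)$. This proves (K2) for $\sK_j$. Then (K3) for $\sK_j$ follows from \eqref{Splice}.

The decreasing intersection $\sK_\infty:=\bigcap_j\sK_j$ satisfies (K1) and (K2). For each $(r,z)$, all elements of $\sK_\infty(r,z)$ have the same one-time marginals. By (K2) at deterministic times, they have the same finite-dimensional marginals. Hence $\sK_\infty(r,z)$ consists of a single measure $\PP_{r,z}$. By (K1) it is Borel in $(r,z)$, and (K2) is the strong Markov property. Together with \eqref{Super}, this proves the theorem.
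\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Theorem \ref{General} to $\tau(s,\theta)=(1-\theta)t_1'+\theta t_1''-s$. Here $a=1$, $\kappa=0$ and $c_s=(t_1''-t_1')L_0^{\tau'(s),\tau''(s)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cost}]
We first check that a heat distribution $\mu$ is transported by Brownian motion. Let $t_0<t$ and $0\le f\in C_c^\infty(M)$. Let $u_k$ be the Dirichlet solutions of $\Box u_k=0$, $u_k(\cdot,t_0)=f$, on a smooth exhaustion. If $\zeta$ is smooth, convex and zero near $0$, then $\zeta(u_k)$ is smooth, has compact support, and satisfies $\Box\zeta(u_k)\le0$. Hence $\int\zeta(u_k(\cdot,t))\,\D\mu_t\le\int\zeta(f)\,\D\mu_{t_0}$. Let $\zeta(x)\uparrow x^+$ and then $k\to\infty$. We find that $\mu_{t_0}$ dominates the law obtained by running Brownian motion from $\mu_t$ back to the time $t_0$. Both are probability measures, so they coincide.

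Now let $r<s$ be in $J$ and $\pi\in\Pi(\mu'_{\tau'(r)},\mu''_{\tau''(r)})$. Under $\int\PP_{r,z}\,\pi(\D z)$, the law of $Z_s$ belongs to $\Pi(\mu'_{\tau'(s)},\mu''_{\tau''(s)})$. Jensen's inequality and Theorem \ref{Main} give
\[
\E_{r,z}[\varphi(\Lambda_s)]\le\varphi\big(L_0^{\tau'(r),\tau''(r)}(z)\big).
\]
Both sides are bounded from below. Integrate with respect to $\pi$ and take the infimum over $\pi$.
\end{proof}

The same proof gives the monotonicity of the transportation cost for $\varphi(c_s)$, for every clock.

\section{Sharpness of the supermartingale property}\label{Sharp}

We return to the notation \eqref{L0clock}.

\subsection{Necessity of the condition $\cD\ge0$}

\begin{proof}[Proof of Theorem \ref{Converse}(i) and (ii)]
Fix $x_0\in M$, $t_0\in(0,T)$ and $V\in T_{x_0}M$. By the method of characteristics, there is a smooth solution $\phi$ of
\begin{equation}\label{HJ}
2\,\partial_t\phi+|\nabla\phi|^2=H
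\end{equation}
with $\nabla\phi=V$ and $\Hess\phi=h$ at $(x_0,t_0)$. It is defined near $\overline U\times I$, where $U$ is a small ball around $x_0$, and $I\subset(0,T)$ is a compact interval with $t_0$ in its interior. For $[t',t'']\subset I$ and $\gamma:[t',t'']\to\overline U$, the equation \eqref{HJ} gives
\[
\cL_0(\gamma)=\phi(\gamma(t''),t'')-\phi(\gamma(t'),t')+\frac12\int_{t'}^{t''}|\dot\gamma-\nabla\phi|^2\,\D t .
\]
Since $L_0^{0,T}(x_0,x_0)$ is finite, concatenation of curves shows that $L_0$ is bounded from below for endpoints in $\overline U\times I$. Let $U_0$ be a smaller concentric ball. Consider a curve on $[t',t'']$ with endpoints in $\overline{U_0}$ which leaves $U$. Splitting it at its first exit time, we see that $\cL_0\ge C^{-1}(t''-t')^{-1}-C$, for a constant $C>0$. Hence, if $t''-t'$ is small enough,
\begin{equation}\label{Calib}
L_0^{t',t''}(x,y)\ge\phi(y,t'')-\phi(x,t')\qquad(x,y\in\overline{U_0}).
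\end{equation}
Equality holds along the integral curve $\xi$ of $\nabla\phi$ with $\xi(t_0)=x_0$.

For small $\delta>0$, take $t_1'=t_0$ and $t_1''=t_0+\delta$, and start the coupling from $(x_0,\xi(t_0+\delta))$. Let $\sigma$ be the minimum of $S$ and the first time at which $Z$ leaves $U_0\times U_0$ or $\tau'$ leaves $I$. For $s\le\sigma$ put
\[
N_s:=\phi(Y_s,\tau''(s))-\phi(X_s,\tau'(s)).
\]
By \eqref{Calib}, $N_s\le\Lambda_s$ and $N_0=\Lambda_0$. The process $N$ is a semimartingale with the bounded drift $\Box\phi(X_s,\tau'(s))-\Box\phi(Y_s,\tau''(s))$.

(i) Optional stopping gives $\E[N_{s\wedge\sigma}]\le N_0$. Dividing by $s$ and letting $s\to0$, we get $\Box\phi(\xi(t_0+\delta),t_0+\delta)\ge\Box\phi(x_0,t_0)$. Now let $\delta\to0$. By \eqref{HJ} and Lemma \ref{Bochner} with $w=1$,
\[
0\le\big(\partial_t\Box\phi+\langle\nabla\phi,\nabla\Box\phi\rangle\big)(x_0,t_0)=\tfrac12\,\cD(1,-V).
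\]
This proves \eqref{D} for $0<t<T$, and hence on $[0,T]$ by continuity.

(ii) In this case $N_s\le N_0$ for all $s\le\sigma$, almost surely. The martingale parts of the two terms of $N$ have quadratic variations $2\int|\nabla\phi|^2$, taken along $Y$ and along $X$. By the Kunita--Watanabe inequality,
\[
\liminf_{s\to0}\frac{\langle N\rangle_s}{s}\ge2\big(|\nabla\phi|(\xi(t_0+\delta),t_0+\delta)-|\nabla\phi|(x_0,t_0)\big)^2 .
\]
If the right hand side were positive, the law of the iterated logarithm would give $\limsup_{s\to0}(N_s-N_0)/\sqrt s=\infty$. So it vanishes for all small $\delta$. Using \eqref{HJ}, we obtain
\[
0=\frac{\D}{\D t}\Big|_{t=t_0}|\nabla\phi|^2(\xi(t),t)=2h(V,V)+\D H(V).
\]
Since $V$ is arbitrary, $h=0$. Then \eqref{D} says that $\Ric\ge0$.
\end{proof}

\subsection{Failure of integrability at the initial time}

The example is built from regions which expand like the hyperbolic plane over a very long range of $\log t$. In such a region, the negative scalar curvature outweighs the kinetic cost of following a Brownian particle.

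Let $g_\Hyp$ be the complete metric of curvature $-1$ on the disc. Let $o$ be the origin and $\rho$ the $g_\Hyp$-distance from $o$. All balls below are taken for $g_\Hyp$. Let $u_0$ be smooth with $0<u_0\le1$, and suppose that $u_0g_\Hyp$ is complete. By Giesen and Topping \cite[Theorem 1.3]{GT}, every smooth conformal metric on the disc is the initial value of a smooth Ricci flow on $[0,\infty)$ which is complete for $t>0$. We thus obtain a complete Ricci flow $g(t)=u(\cdot,t)g_\Hyp$ with $u(\cdot,0)=u_0$. It satisfies
\[
\partial_tu=\Delta_\Hyp\log u+2=-Ru .
\]

\begin{Lem}\label{Disc}
There are constants $C>0$, $D\ge1$ and $\eps_0\in(0,1)$, independent of $u_0$, with the following properties.
\begin{itemize}
\item[(i)] We have $2t\le u\le2t+1$ everywhere, and $|R|\le C$ for $t\ge1$.
\item[(ii)] If $u_0\le\eps_0\delta$ on $B(x,D)$, where $\delta>0$, then $u(x,t)\le2.2\,t$ and $R(x,t)\le-0.9/t$ for all $t\ge\delta$.
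\end{itemize}
\end{Lem}

\begin{proof}
Yau's Schwarz lemma \cite{Ya} says that a complete conformal metric on the disc with Gauss curvature at least $-k<0$ dominates $k^{-1}g_\Hyp$. With \eqref{Hlow}, it gives $u\ge2t$.

Let $\lambda g_\Hyp$ be the complete conformal metric of curvature $-1$ on $B(x,D)$. Then $\lambda\ge1$, $\lambda$ blows up at the boundary, and $\lambda\to1$ uniformly on $B(x,1)$ as $D\to\infty$. For $b>0$, the function $(2t+b)\lambda$ solves the same equation as $u$. By the comparison principle, $u\le(2t+b)\lambda$ on $B(x,D)$ if $u_0\le b$ there. Taking $b=1$ and $D\to\infty$ gives $u\le2t+1$.

The function $v:=u/(2t)$ satisfies
\[
2t\,\partial_tv=\Delta_\Hyp\log v+2(1-v),\qquad tR=-1-t\,\partial_tv/v .
\]
Where $1\le v\le2$, the first equation is uniformly parabolic in the variable $\log t$. If these bounds hold on $B(x,1)\times[t/2,t]$, interior estimates bound all derivatives of $v$, in space and in $\log t$, on a smaller backward cylinder at $(x,t)$. For $t\ge1$ this completes the proof of (i).

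For (ii), take $b=\eps_0\delta$. Then $1\le v\le(1+\eps_0)\lambda$ on $B(x,1)\times[t/2,t]$ for $t\ge\delta$. So $v-1$ is as small as we wish if $D$ is large and $\eps_0$ is small. By interpolation with the derivative bounds, the same is true of $t\,\partial_tv(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Converse}(iii)]
Let $(W_q)_{q\ge0}$ be the diffusion generated by $\Delta_\Hyp$ and starting from $o$. Its radial part has drift $\coth\rho$, so $\rho(W_q)/q\to1$ almost surely. By transience and the positivity of the heat kernel,
\[
p(\ell):=\PP\big[\rho(W_q)\ge\ell\ \text{ for all }q\ge1/6\big]>0\qquad\text{for every $\ell$.}
\]
We define radii $r_k$ inductively, starting with $r_1:=1$. Given $r_k$, put $\ell_k:=r_k+1+D$ and $p_k:=p(\ell_k)$. Choose $b_k$ such that
\[
\PP\Big[\sup_{q\le1}\rho(W_q)>b_k\Big]\le p_k/4 .
\]
By Lemma \ref{Disc}(i) there is a constant $C_k$, \emph{independent of $u_0$}, such that
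\begin{equation}\label{Tail}
L_0^{1,t''}(x,y)\le C_k\qquad\text{if $\rho(x)=\ell_k$, $\rho(y)\le b_k$ and $2\le t''\le3$.}
\end{equation}
Then choose $n_k\ge\ell_k$ so large that
\[
\PP\Big[\sup_{q\le n_k}\rho(W_q)>1.1\,n_k\Big]\le\frac{p_k}4
\qquad\text{and}\qquad
\frac{p_k}2\Big(\frac{n_k}5-C_k\Big)\ge k .
\]
Set $\delta_k:=e^{-2n_k}$ and $r_{k+1}:=1.1\,n_k+D+2$. Finally, take a smooth $u_0$ with $0<u_0\le1$ such that, for every $k$,
\[
u_0=1\ \text{ on }\{r_k-1\le\rho\le r_k\},\qquad
u_0\le\eps_0\delta_k\ \text{ on }\{r_k+1\le\rho\le r_{k+1}-2\}.
\]
The first condition makes $u_0g_\Hyp$ complete. By the second, Lemma \ref{Disc}(ii) applies with $\delta=\delta_k$ at every point of $A_k:=\{\ell_k\le\rho\le1.1\,n_k\}$.

Let $(X,Y)$ be any coupling starting from $(o,o)$, and let $s_k:=1-\delta_k$. In dimension two, $\Delta_{g(t)}=u^{-1}\Delta_\Hyp$. So $X$ is a time change of a copy of $W$, with the new time $\int_0^su(X_q,1-q)^{-1}\D q$. At $s=s_k$ this time lies in $[1/6,n_k]$, by Lemma \ref{Disc}(i). Similarly, $Y$ is a time change of a copy of $W$, and its new time is at most $1$. Therefore
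\[
\PP\big[X_{s_k}\in A_k,\ \rho(Y_{s_k})\le b_k\big]\ge p_k/2 .
\]
On this event, join $X_{s_k}$ to the circle $\{\rho=\ell_k\}$ by a radial curve $\gamma:[\delta_k,1]\to A_k$ along which $\rho$ is affine in $\log t$. Its $g_\Hyp$-speed is at most $0.55/t$. By Lemma \ref{Disc}(ii),
\[
\cL_0(\gamma)\le\frac12\int_{\delta_k}^1\frac{2.2\cdot0.55^2-0.9}{t}\,\D t\le-\frac{n_k}5 .
\]
Together with \eqref{Tail}, this gives $\Lambda_{s_k}\le-n_k/5+C_k$ on the event. Hence $\E[\Lambda_{s_k}^-]\ge k$ for every $k$.

If $\Lambda$ were a supermartingale on $[0,1]$, then $\Lambda^-$ would be a submartingale. We would have $\E[\Lambda_{s_k}^-]\le\E[\Lambda_1^-]<\infty$ for all $k$, which is impossible.
\end{proof}

\end{document}
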